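\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ra}{\rightarrow}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\udim}{\operatorname{\underline{dim}}}
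\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{Products of Spherical Twists, Euclidean Artin Groups,\\ and Algebraic Stretch Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Artin group of a finite graph acts on the homotopy category of projective modules over its zigzag algebra, and the growth of morphism spaces under iteration assigns a stretch factor $\lambda$ to each element.
We prove that $\lambda$ is an algebraic unit, with all Galois conjugates in the annulus $\lambda^{-1}\leq |z|\leq\lambda$, for every product of positive spherical twists in every Coxeter type, and for every element of a spherical or Euclidean Artin group.
In the spherical and Euclidean types the set of stretch factors is moreover closed and discrete.
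This extends theorems of Thurston, Fried, Arnoux--Yoccoz and Ivanov to categories that have no known model by curves on a surface.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov--Seidel \cite{KS} showed that the action of the braid group on complexes over the type $A$ zigzag algebra is a copy of its action on curves in the punctured disc, in which dimensions of morphism spaces take the place of intersection numbers.
Gadbled--Thiel--Wagner \cite{GTW} and Heng--Nge \cite{HN} extended this dictionary to the extended affine type $A$ and to type $B$.
The algebraic side of the dictionary exists for every Coxeter graph \cite{HK,HL}, while the topological side is known only for a few families.
One would therefore like to use the category \emph{in place of} the missing surface, and to prove the theorems of surface dynamics inside it; see \cite{DHKK,BDL,Heng,HLY} for this programme.

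The present paper concerns the basic arithmetic theorem of surface dynamics.
Let $\Gamma$ be a finite graph without loops, let $\cA(\Gamma)$ be its Artin group, and let $G$ be the direct sum of the indecomposable projective modules over its zigzag algebra.
The \emph{stretch factor} of $\beta\in\cA(\Gamma)$ is
\[
\lambda(\beta):=\limsup_{n\ra\infty}\big(\dim\HOM(G,\beta^nG)\big)^{1/n},
\]
where $\HOM$ is the total morphism space.
Its logarithm is the categorical entropy of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK}, who raised the question of when such growth rates are algebraic.
In type $A$, the dictionary shows that $\lambda(\beta)$ is either $1$ or the largest stretch factor of a pseudo-Anosov component of $\beta$.
By Thurston \cite{Thu} and Fried \cite{Fri}, it is then a \emph{weak bi-Perron unit}: an algebraic unit $\lambda\geq 1$ whose Galois conjugates $\mu$ all satisfy $\lambda^{-1}\leq|\mu|\leq\lambda$.

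Outside the types modelled on surfaces, the results known to us come from an explicit matrix that computes the growth.
Such matrices are provided by the mass automata of Bapat--Deopurkar--Licata \cite{BDL} and Heng \cite{Heng} in rank two, and by Bae--Choa--Jeong--Karabas--Lee \cite{BCJKL} for words of Penner type on trees.
The construction of automata in higher rank is left open in \cite{Heng}.
Our goal is to prove Thurston's theorem without them.

An element of an Artin group is \emph{quasipositive} if it is a product of conjugates of the standard generators.
These elements act as products of positive spherical twists, the algebraic counterparts of monodromies of Lefschetz fibrations.
Our first theorem has no hypothesis on the graph.

\begin{theorem}[Theorem \ref{thm:main} and Proposition \ref{prop:positive}]\label{thm:A}
Let $\Gamma$ be any finite graph without loops.
If $\beta\in\cA(\Gamma)$ or its inverse is quasipositive, then $\lambda(\beta)$ is a weak bi-Perron unit.
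If $\beta$ is a positive word of length $L$ and $\Gamma$ has $r$ vertices, then $\lambda(\beta)$ has degree at most $Lr$.
\end{theorem}

Call $\Gamma$ \emph{tame} if each of its components is a Dynkin or Euclidean diagram of type $ADE$.
For these graphs we treat the whole group, and we also obtain the analogue of the discreteness theorem of Arnoux--Yoccoz \cite{AY} and Ivanov \cite{Iva}.

\begin{theorem}[Theorem \ref{thm:main} and Proposition \ref{prop:tame}]\label{thm:B}
Let $\Gamma$ be tame.
For every $\beta\in\cA(\Gamma)$, the number $\lambda(\beta)$ is a weak bi-Perron unit of degree bounded in terms of $\Gamma$ alone.
Hence only finitely many stretch factors lie below any given bound, and those different from $1$ are bounded away from $1$.
\end{theorem}

Through unfolding, Theorem \ref{thm:A} applies to all Coxeter types and Theorem \ref{thm:B} to all spherical and Euclidean types (Corollary \ref{cor:folding}).
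We stress what is \emph{not} proved: when $\Gamma$ is not tame, we do not settle the case of an arbitrary word with mixed signs.
Every such word does fall under Theorem \ref{thm:A} once it is multiplied by a large power of a Coxeter element (Remark \ref{rem:cofinal}).

The proof follows Thurston in looking for an invariant measured lamination.
A complex $X$ determines a module $V(X)$ over a preprojective algebra.
Among complexes for which $V(X)$ has bounded Loewy length, finitely many integer coordinates of $V(X)$ determine every $\dim\HOM(Y,X)$ by a convex piecewise linear formula.
The formula is only approximate, but its error is controlled by $\dim\HOM(X,X)$, \emph{which is constant along an orbit}.
We show that the relevant orbits have bounded Loewy length, and average along an orbit to get a function $\nu$ on objects with $\nu(\beta Y)=\lambda(\beta)\nu(Y)$.
The values of $\nu$ generate a finitely generated subgroup of $\R$, and the arithmetic follows.

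Several ingredients have earlier forms.
Our dimension counts adapt an argument of Schofield \cite{Sch} and Crawley-Boevey \cite{CB} for general representations of quivers, which Fei \cite{Fei} extended to general presentations.
Our coordinates are the string coordinates of crystal theory, and Proposition \ref{prop:strings} is a relative of the trail formulas of Berenstein--Zelevinsky \cite{BZ}; see also \cite{BK}.
Proposition \ref{prop:hom} is an explicit form of the spectral sequence used by Ishii--Uehara \cite{IU}.
Proposition \ref{prop:positive} rests on the mutation of exceptional collections (see \cite{Sei}), and the averaging is in the spirit of Patterson \cite{Pat}.
For cluster transformations, Ishibashi--Kano \cite{IK} obtain algebraic growth rates under a sign stability hypothesis; we need no hypothesis of this kind.

\subsection*{Outline of the paper}
Section \ref{sec:zigzag} recalls the categorical action and collects elementary estimates on stretch factors.
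Section \ref{sec:modules} constructs $V(X)$ and computes morphism spaces from it.
Section \ref{sec:PL} contains the piecewise linear formula, which is the technical core of the paper.
The two bounds on Loewy length are in Section \ref{sec:Loewy}.
Section \ref{sec:main} constructs $\nu$ and proves the theorems above.

\section{Zigzag Algebras and Stretch Factors}\label{sec:zigzag}

In this section, we fix notation and compare several ways of measuring growth.
All vector spaces are over $\C$.

\subsection{The categorical action}
Let $\Gamma$ be a finite graph without loops, with vertex set $I$ and with $r_{st}$ edges between $s$ and $t$.
The Artin group $\cA(\Gamma)$ has generators $\sigma_s$ for $s\in I$, subject to $\sigma_s\sigma_t=\sigma_t\sigma_s$ if $r_{st}=0$ and $\sigma_s\sigma_t\sigma_s=\sigma_t\sigma_s\sigma_t$ if $r_{st}=1$.
We equip $\Z^I=\bigoplus_s\Z\alpha_s$ with the symmetric form given by $(\alpha_s,\alpha_s)=2$ and $(\alpha_s,\alpha_t)=-r_{st}$ for $s\neq t$.

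Replace each edge by two opposite arrows $a\colon s\ra t$ and $\bar a\colon t\ra s$.
The \emph{zigzag algebra} $Z$ has a basis consisting of orthogonal idempotents $e_s$ in degree $0$, the arrows $a\in e_sZe_t$ in degree $1$, and elements $z_s\in e_sZe_s$ in degree $2$.
We have $a\bar a=z_s$ for $a\colon s\ra t$, and all other products of two basis elements of positive degree vanish.
Put $P_s:=Ze_s$ and $G:=\bigoplus_sP_s$, so that $\Hom_Z(P_s,P_t)=e_sZe_t$.

Let $\cK$ be the bounded homotopy category of finitely generated graded projective $Z$-modules.
A \emph{shift} of $X$ is an object $X[i]\{j\}$, and $\<X\>$ is the class of finite direct sums of shifts of $X$, including $0$.
We write
\[
\HOM(Y,X):=\bigoplus_{i,j}\Hom_{\cK}(Y,X[i]\{j\}),\qquad h(Y,X):=\dim\HOM(Y,X).
\]
The function $h$ is subadditive on exact triangles in each variable.

By \cite{KS,HK} (see also \cite{ST,HL}), $\cA(\Gamma)$ acts weakly on $\cK$ by exact autoequivalences commuting with shifts, where $\sigma_sX$ is the cone of the evaluation map $\HOM(P_s,X)\otimes P_s\ra X$.
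A \emph{twist} is an element $\tau=\alpha\sigma_s\alpha^{-1}$ with $\alpha\in\cA(\Gamma)$.
We always fix such an expression, and call $E:=\alpha P_s$ the \emph{centre} of $\tau$.
Then $\tau E$ is a shift of $E$, and for every $X$ there is an exact triangle
\begin{equation}\label{eq:twist}
\HOM(E,X)\otimes E\xrightarrow{\ \mathrm{ev}\ }X\ra\tau X\ra.
\end{equation}
For any $\beta\in\cA(\Gamma)$, the twist $\beta\tau\beta^{-1}$ has centre $\beta E$.

\subsection{Stretch factors}
A complex is \emph{minimal} if its differential has entries in the radical of $Z$.
Every complex is the direct sum of a contractible complex and a minimal one, and the latter is unique up to isomorphism.
Let $|X|$ be the number of indecomposable projective modules in the minimal complex of $X$.
This function is subadditive on exact triangles.
Since $X$ is an iterated cone of $|X|$ shifts of the $P_s$, we have
\begin{equation}\label{eq:basic}
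h(X,Y)\leq |X|\,h(G,Y),\qquad h(X,Y)\leq \dim Z\cdot|X|\,|Y|,\qquad |\beta X|\leq\|\beta\|\,|X|,
\end{equation}
where $\|\beta\|:=\max_s|\beta P_s|$.
Up to a bounded factor, $|X|$ is the complexity of $X$ relative to the shifts of $G$ in the sense of \cite{DHKK}.

\begin{lemma}\label{lem:growth}
Let $\beta=\tau_k^{\pm1}\cdots\tau_1^{\pm1}$, where $\tau_i$ is a twist with centre $E_i$.
Put $E:=\bigoplus_iE_i$ and $\lambda:=\lambda(\beta)$.
\begin{enumerate}
\item There is a constant $C$ such that $|\beta^{\pm1}Y|\leq|Y|+C\,h(E,Y)$ for all $Y$.
\item We have $\lambda=\lim_n\|\beta^n\|^{1/n}=\lim_n\|\beta^{-n}\|^{1/n}\geq1$. In particular, $\lambda(\beta^{-1})=\lambda(\beta)$.
\item If $\lambda>1$, then $\lambda^{-n}|\beta^{-n}E|$ does not tend to $0$ as $n\ra\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:twist} to $Y$ and to $\tau_i^{-1}Y$, noting that $h(E_i,\tau_i^{-1}Y)=h(E_i,Y)$.
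This gives
\[
|\tau_i^{\pm1}Y|\leq|Y|+|E_i|\,h(E,Y),\qquad h(E,\tau_i^{\pm1}Y)\leq\big(1+h(E,E_i)\big)h(E,Y),
\]
and (1) follows by induction on $k$.

By \eqref{eq:basic}, $\|\cdot\|$ is submultiplicative.
So $\rho(\beta):=\lim_n\|\beta^n\|^{1/n}\geq1$ exists, and $\|\beta^n\|\geq\rho(\beta)^n$ for all $n\geq 0$.
By (1),
\begin{equation}\label{eq:telescope}
\rho(\beta)^n\leq|\beta^nG|\leq|G|+C\sum_{m=0}^{n-1}h(E,\beta^mG).
\end{equation}
We have $h(E,\beta^mG)\leq|E|\,h(G,\beta^mG)$, and $\lambda\geq1$ because $G$ generates $\cK$.
Hence $\rho(\beta)\leq\lambda$, and the opposite inequality follows from \eqref{eq:basic}.
We also have
\[
h(E,\beta^mG)=h(\beta^{-m}E,G)\leq\dim Z\cdot|G|\,|\beta^{-m}E|.
\]
Inserted into \eqref{eq:telescope}, this proves (3) and the inequality $\rho(\beta)\leq\rho(\beta^{-1})$.
Exchanging $\beta$ and $\beta^{-1}$ completes the proof of (2).
\end{proof}

\section{Complexes as Preprojective Modules}\label{sec:modules}

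In this section, we attach a module to each complex and express $h$ in terms of these modules.

\subsection{The module of a complex}
Let $\Pi$ be the path algebra with relations whose modules are the vector spaces $V=\bigoplus_sV_s$, equipped with maps $x_a\colon V_s\ra V_t$ for all arrows $a\colon s\ra t$, such that
\[
\sum_{a\colon s\ra t}x_{\bar a}x_a=0\qquad\text{for every }s\in I.
\]
Here the sum is over all arrows starting at $s$.
If $\Gamma$ is bipartite, $\Pi$ is the usual preprojective algebra.
Let $J\subset\Pi$ be the ideal generated by the arrows, and let $S_s$ be the one-dimensional module at $s$.
We write $\udim V\in\Z^I$ for the dimension vector and $\hom(U,V):=\dim\Hom_\Pi(U,V)$.

Write a complex as $X=\bigoplus_sP_s\otimes X_s$, with differential $\partial$.
Let $\varepsilon$ act by $(-1)^i$ in cohomological degree $i$, and expand
\[
\varepsilon\partial=\sum_se_s\otimes d_s+\sum_aa\otimes x_a+\sum_sz_s\otimes u_s.
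\]
As $\varepsilon$ anticommutes with $\partial$, we have $(\varepsilon\partial)^2=0$, that is,
\[
d_s^2=0,\qquad d_tx_a+x_ad_s=0,\qquad \sum_{a\colon s\ra t}x_{\bar a}x_a+d_su_s+u_sd_s=0.
\]
Thus the $x_a$ make the cohomology $V(X):=\bigoplus_sH(X_s,d_s)$ into a $\Pi$-module.
It is annihilated by a power of $J$, because the $x_a$ raise the cohomological degree.
From now on we forget its gradings.

The coefficients of the $e_s$ in a chain map commute with the $d_s$, and commute with the $x_a$ up to homotopy.
So a chain map induces a map of $\Pi$-modules.
Since $V$ vanishes on contractible complexes, $V(X)$ depends only on the isomorphism class of $X$ in $\cK$.
A minimal complex has $d=0$.
We record it by the triple $(V,x,u)$, where $V=V(X)$ has dimension $|X|$ and $u=(u_s)$ is a linear endomorphism of $V$.

\begin{definition}
The \emph{Loewy length} $\ell(X)$ is the least $\ell\geq0$ with $J^\ell V(X)=0$.
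\end{definition}

\begin{lemma}\label{lem:Loewy}
The Loewy length is invariant under shifts, and $\ell(X\oplus X')=\max(\ell(X),\ell(X'))$.
If $X'\ra X\ra X''\ra$ is an exact triangle, then $\ell(X)\leq\ell(X')+\ell(X'')$.
\end{lemma}

\begin{proof}
Only the last claim needs proof.
Represent the triangle by a termwise split short exact sequence of complexes.
The long exact sequence of $d$-cohomology shows that $V(X')\ra V(X)\ra V(X'')$ is an exact sequence of $\Pi$-modules.
\end{proof}

\subsection{Morphism spaces}
For finite-dimensional $\Pi$-modules $(U,y)$ and $(V,x)$, put
\[
C^0(U,V):=\bigoplus_s\Hom_\C(U_s,V_s),\qquad C^1(U,V):=\bigoplus_{a\colon s\ra t}\Hom_\C(U_s,V_t),
\]
and define $D\colon C^1(U,V)\ra C^0(U,V)$ by $(Dg)_s:=\sum_{a\colon s\ra t}(x_{\bar a}g_a-g_{\bar a}y_a)$.
For $p\in C^0(V,U)$ we have
\[
\tr(p\,Dg)=\sum_{a\colon s\ra t}\tr\big((p_sx_{\bar a}-y_{\bar a}p_t)g_a\big).
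\]
Hence \emph{the image of $D$ is the annihilator of $\Hom_\Pi(V,U)$} under the trace pairing.
It follows that
\begin{equation}\label{eq:kerD}
\dim\ker D=\dim C^1(U,V)-\dim C^0(U,V)+\hom(V,U).
\end{equation}

Now let $X=(V,x,u)$ and $Y=(U,y,v)$ be minimal complexes.
Define a pairing
\[
\omega\colon\Hom_\Pi(U,V)\times\Hom_\Pi(V,U)\ra\C,\qquad\omega(f,p):=\tr(ufp)-\tr(vpf),
\]
and let $K(Y,X)\subseteq\Hom_\Pi(U,V)$ be its left kernel.

\begin{proposition}\label{prop:hom}
We have $h(Y,X)=2\dim K(Y,X)+2\hom(V,U)-(\udim U,\udim V)$.
\end{proposition}

\begin{proof}
The space of all $Z$-linear maps $F\colon Y\ra X$ is $C^0\oplus C^1\oplus C^0$, the summands being the coefficients of the $e_s$, the arrows and the $z_s$.
Its differential is
\[
F\mapsto\partial F-\varepsilon F\varepsilon\partial=\varepsilon\big((\varepsilon\partial)F-F(\varepsilon\partial)\big).
\]
So a triple $(f,g,g')$ is a cocycle if and only if $f\in\Hom_\Pi(U,V)$ and $Dg+uf-fv=0$.
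For a given such $f$, the last equation has a solution $g$ exactly when $f\in K(Y,X)$.
The space of cocycles therefore has dimension
\[
\dim K(Y,X)+\dim\ker D+\dim C^0=\dim K(Y,X)+\hom(V,U)+\dim C^1.
\]
The dimension of the cohomology is twice this number minus $2\dim C^0+\dim C^1$.
It remains to note that $(\udim U,\udim V)=2\dim C^0-\dim C^1$.
\end{proof}

In particular, if we put $e(V):=2\hom(V,V)-(\udim V,\udim V)$, then
\begin{equation}\label{eq:self}
h(X,X)=2\dim K(X,X)+e(V(X)).
\end{equation}

\section{A Piecewise Linear Formula}\label{sec:PL}

In this section, we estimate $h(Y,X)$ by a convex function of finitely many coordinates of $X$.
There are two steps, and their errors are controlled by the two terms of \eqref{eq:self}.
Both steps use the following observation.

\begin{lemma}\label{lem:Grass}
Let $L$ be a linear space of linear maps $A\ra B$ between finite-dimensional vector spaces.
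There is $f_0\in L$ such that
\[
\dim L\leq\dim\{f\in L\mid f(\ker f_0)=0\}+(\dim A)^2.
\]
\end{lemma}

\begin{proof}
On the dense open subset of maps of maximal rank, $f\mapsto\ker f$ is a morphism to a Grassmannian of dimension at most $(\dim A)^2$.
The fibre through any $f_0$ in this subset has dimension at least $\dim L-(\dim A)^2$, and it lies in the displayed subspace.
\end{proof}

\subsection{String coordinates}
For a $\Pi$-module $V$ and $s\in I$, let $R_sV\subseteq V$ be the submodule obtained by replacing $V_s$ with the sum of the images of the arrows ending at $s$.
Then $V/R_sV$ is a direct sum of copies of $S_s$.
Since $\Gamma$ has no loops, the arrows ending at $s$ still map $R_sV$ onto $(R_sV)_s$, so $\Hom_\Pi(R_sV,S_s)=0$.

\begin{lemma}\label{lem:strip}
Let $V$ be a finite-dimensional $\Pi$-module.
Put $V':=R_sV$, $t:=\dim V/V'$ and $H:=t+(\alpha_s,\udim V')$.
There is an integer $c\geq0$ such that $e(V)=e(V')+2c$ and such that, for every finite-dimensional $\Pi$-module $M$,
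\[
0\leq\hom(M,V)-\max_{M'}\big\{\hom(M',V')+H\dim(M/M')\big\}\leq c+(\dim M)^2.
\]
The maximum is over the submodules $M'\subseteq M$ for which $M/M'$ is a direct sum of copies of $S_s$.
\end{lemma}

\begin{proof}
Fix such an $M'$, and put $M'':=M/M'$, $V'':=V/V'$ and $m:=\dim M''$.
Let $F(M')$ be the space of homomorphisms $M\ra V$ that map $M'$ into $V'$.
Writing $[M]$ and $[V]$ for the two extension classes, we have an exact sequence
\[
0\ra\Hom_\Pi(M'',V')\ra F(M')\ra\Hom_\Pi(M',V')\oplus\Hom_\Pi(M'',V'')\xrightarrow{\ \delta_M\ }\Ext^1_\Pi(M'',V'),
\]
where $\delta_M(\phi',\phi'')=\phi'_*[M]-\phi''^*[V]$.

The first two cohomology groups of the complex $V'_s\ra\bigoplus_{a\colon s\ra s'}V'_{s'}\ra V'_s$ are $\Hom_\Pi(S_s,V')$ and $\Ext^1_\Pi(S_s,V')$, and its last map is surjective.
Hence $\hom(S_s,V')-\dim\Ext^1_\Pi(S_s,V')=(\alpha_s,\udim V')$.
The exact sequence now gives
\begin{equation}\label{eq:F}
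\dim F(M')=\hom(M',V')+mH+\dim\operatorname{coker}\delta_M.
\end{equation}
This proves the left inequality.

Next take $M=V$ and $M'=V'$, and put $c:=\dim\operatorname{coker}\delta_V$.
Every endomorphism of $V$ preserves $V'$, so \eqref{eq:F} reads $\hom(V,V)=\hom(V',V')+tH+c$.
Since $(\udim V,\udim V)=(\udim V',\udim V')+2tH$, we get $e(V)=e(V')+2c$.

For the right inequality, apply Lemma \ref{lem:Grass} to the image of $\Hom_\Pi(M,V)$ in $\Hom_\Pi(M,V'')$.
We obtain $\phi\colon M\ra V$ such that $M':=\phi^{-1}(V')$ satisfies
\[
\hom(M,V)\leq\dim F(M')+(\dim M)^2.
\]
The induced map $\phi''\colon M''\ra V''$ is injective, hence split.
So $\phi''^*\colon\Ext^1_\Pi(V'',V')\ra\Ext^1_\Pi(M'',V')$ is surjective.
Let $\phi'$ be the restriction of $\phi$ to $M'$.
Since $\phi''^*[V]=\phi'_*[M]$, we have
\[
\phi''^*\delta_V(\psi',\psi'')=\delta_M(\psi'\phi',\psi''\phi'').
\]
Thus $\operatorname{coker}\delta_M$ is a quotient of $\operatorname{coker}\delta_V$, and \eqref{eq:F} completes the proof.
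\end{proof}

Fix $\ell\geq1$ and put $N:=\ell\,|I|$.
Let $(i_1,\dots,i_N)$ be an enumeration of $I$ repeated $\ell$ times.
For a finite-dimensional module $V$ with $J^\ell V=0$, put $V^0:=V$ and $V^j:=R_{i_j}V^{j-1}$.
Each pass through $I$ replaces a module $W$ by a submodule of $JW$, so $V^N=0$.

\begin{definition}
The \emph{string coordinates} of $V$ are $t(V):=(t_1,\dots,t_N)\in\Z_{\geq0}^N$, where $t_j:=\dim V^{j-1}/V^j$.
For $X\in\cK$ with $\ell(X)\leq\ell$, we put $t(X):=t(V(X))$.
\end{definition}

String coordinates are additive on direct sums, and $\udim V^j=\sum_{m>j}t_m\alpha_{i_m}$.
Consider the integer linear forms
\[
H_j(t):=t_j+\sum_{m>j}(\alpha_{i_j},\alpha_{i_m})\,t_m.
\]
For a finite-dimensional module $M$, put $\varphi_M(t):=\max\sum_jm_jH_j(t)$.
Here the maximum is over all chains of submodules $M=M^0\supseteq M^1\supseteq\dots\supseteq M^N$ with $M^{j-1}/M^j\cong S_{i_j}^{\oplus m_j}$, and $M^N$ need not be zero.
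Applying Lemma \ref{lem:strip} to $V^0,\dots,V^{N-1}$ in turn, we obtain the following.

\begin{proposition}\label{prop:strings}
If $V$ is finite-dimensional and $J^\ell V=0$, then $e(V)\geq0$, and every finite-dimensional $\Pi$-module $M$ satisfies
\[
0\leq\hom(M,V)-\varphi_M(t(V))\leq\tfrac12e(V)+N(\dim M)^2.
\]
\end{proposition}

\subsection{The rank of the pairing}
Let $X=(V,x,u)$ and $Y=(U,y,v)$ be minimal complexes.
For a submodule $U'\subseteq U$, put
\begin{align*}
A(U')&:=\{f\in\Hom_\Pi(U,V)\mid f(U')=0\text{ and }\tr(vpf)=0\text{ for all }p\in\Hom_\Pi(V,U')\},\\
B(U')&:=\Hom_\Pi(V,U)/\Hom_\Pi(V,U').
\end{align*}
Neither space involves $u$.

\begin{lemma}\label{lem:rank}
We have
\[
0\leq\dim K(Y,X)-\max_{U'}\big\{\dim A(U')-\dim B(U')\big\}\leq\dim K(X,X)+|Y|^2.
\]
\end{lemma}

\begin{proof}
If $f(U')=0$ and $p\in\Hom_\Pi(V,U')$, then $fp=0$, so that $\omega(f,p)=-\tr(vpf)$.
Hence $\omega$ induces a pairing $A(U')\times B(U')\ra\C$, whose left kernel is
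\[
K(U'):=\{f\in K(Y,X)\mid f(U')=0\}.
\]
If $R(U')\subseteq B(U')$ denotes its right kernel, then
\[
\dim K(U')=\dim A(U')-\dim B(U')+\dim R(U').
\]
This proves the left inequality.

By Lemma \ref{lem:Grass}, there is $f_0\in K(Y,X)$ such that $U':=\ker f_0$ satisfies $\dim K(Y,X)\leq\dim K(U')+|Y|^2$.
The map $p\mapsto f_0p$ embeds $B(U')$ in $\End_\Pi(V)$, and it suffices to show that it maps $R(U')$ into $K(X,X)$.
So let $p$ represent an element of $R(U')$, and let $q\in\End_\Pi(V)$.
Then
\[
\tr(u\,f_0p\,q)-\tr(u\,q\,f_0p)=\omega(f_0,pq)-\omega(qf_0,p),
\]
because the two terms $\tr(vpqf_0)$ cancel.
The first term on the right vanishes since $f_0\in K(Y,X)$.
For the second, note that $f_0\in A(U')$, and that $\Hom_\Pi(V,U')$ is stable under precomposition with $q$.
Hence $qf_0\in A(U')$, and $\omega(qf_0,p)=0$ by the choice of $p$.
Thus $f_0p\in K(X,X)$.
\end{proof}

\subsection{The formula}

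\begin{theorem}\label{thm:PL}
Fix $\ell\geq1$ and put $N=\ell\,|I|$.
There is a constant $\kappa$, depending only on $\Gamma$ and $\ell$, with the following property.
For every $Y\in\cK$ there is a function $\Phi_Y\colon\R^N\ra\R$, the maximum of finitely many linear forms with integer coefficients of absolute value at most $\kappa|Y|$, such that
\[
0\leq h(Y,X)-\Phi_Y(t(X))\leq h(X,X)+\kappa|Y|^2
\]
for all $X\in\cK$ with $\ell(X)\leq\ell$.
\end{theorem}

\begin{proof}
We may assume that $X=(V,x,u)$ and $Y=(U,y,v)$ are minimal.
For a submodule $U'\subseteq U$, consider the pairs $(f,g)\in C^0(U/U',V)\oplus C^1(U',V)$ such that
\begin{equation}\label{eq:system}
f\text{ is a homomorphism of $\Pi$-modules},\qquad Dg=(fv)|_{U'}.
\end{equation}
By the description of the image of $D$, a homomorphism $f$ occurs in a solution exactly when $f\in A(U')$.
By \eqref{eq:kerD}, the space of solutions has dimension
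\[
\dim A(U')+\hom(V,U')+\dim C^1(U',V)-\dim C^0(U',V).
\]

Choose bases of the spaces $U'_s$ and $U_s/U'_s$.
Then \eqref{eq:system} becomes a finite system of linear equations with coefficients in $\Pi$, and these coefficients depend only on $Y$ and $U'$.
The unknowns are at most $(1+\Delta)|Y|$ vectors in the spaces $V_s$, where $\Delta$ is the maximal valency of $\Gamma$.
The space of solutions is therefore $\Hom_\Pi(M_{U'},V)$, where $M_{U'}$ is the module presented by this system.
Since $J^\ell V=0$, we may replace $M_{U'}$ by its quotient by $J^\ell M_{U'}$.
Then $M_{U'}$ is still independent of $X$, and
\[
\dim M_{U'}\leq(1+\Delta)\dim(\Pi/J^\ell)\,|Y|.
\]

We have shown that
\[
2\big(\dim A(U')-\dim B(U')\big)+2\hom(V,U)-(\udim U,\udim V)=2\hom(M_{U'},V)+L_{U'}(t(X)),
\]
where
\[
L_{U'}(t(X)):=2\dim C^0(U',V)-2\dim C^1(U',V)-(\udim U,\udim V).
\]
This expression is linear in $\udim V=\sum_jt_j\alpha_{i_j}$, so it defines an integer linear form $L_{U'}$.
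Put
\[
\Phi_Y:=\max_{U'}\big(2\varphi_{M_{U'}}+L_{U'}\big).
\]
This is a maximum of integer linear forms whose coefficients are bounded by a constant multiple of $|Y|$, so only finitely many forms occur.
By Proposition \ref{prop:hom}, Lemma \ref{lem:rank} and Proposition \ref{prop:strings},
\[
0\leq h(Y,X)-\Phi_Y(t(X))\leq2\dim K(X,X)+2|Y|^2+e(V)+2N\max_{U'}(\dim M_{U'})^2.
\]
We conclude by \eqref{eq:self}.
\end{proof}

\section{Orbits of Bounded Loewy Length}\label{sec:Loewy}

In this section, we give two criteria for an orbit to remain within the scope of Theorem \ref{thm:PL}.

\subsection{Products of positive twists}
For classes of objects $\mathcal X'$ and $\mathcal X''$, let $\mathcal X'*\mathcal X''$ be the class of objects $X$ that fit into an exact triangle $X'\ra X\ra X''\ra$ with $X'\in\mathcal X'$ and $X''\in\mathcal X''$.
This operation is associative by the octahedral axiom.

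\begin{lemma}\label{lem:mutation}
If $\tau$ is a twist with centre $F$, then $\<E\>*\<F\>\subseteq\<F\>*\<\tau E\>$ for every $E\in\cK$.
\end{lemma}

\begin{proof}
An object $X$ of the left side is the cone of a morphism $W\otimes F\ra E'$, where $W$ is a finite-dimensional bigraded vector space and $E'\in\<E\>$.
This morphism factors as
\[
W\otimes F\xrightarrow{\ w\otimes\id\ }\HOM(F,E')\otimes F\xrightarrow{\ \mathrm{ev}\ }E'
\]
for a linear map $w$.
The cone of $w\otimes\id$ lies in $\<F\>$, and the cone of $\mathrm{ev}$ is $\tau E'\in\<\tau E\>$ by \eqref{eq:twist}.
The octahedral axiom gives the result.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $\beta=\tau_k\cdots\tau_1$, where $\tau_i$ is a twist with centre $E_i$, and put $E:=\bigoplus_iE_i$.
Then
\[
\ell(\beta^{-n}E)\leq\ell(E_1)+\dots+\ell(E_k)\qquad\text{for all }n\geq0.
\]
\end{proposition}

\begin{proof}
Put $\cW:=\<E_1\>*\dots*\<E_k\>$.
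Apply Lemma \ref{lem:mutation} to move the first factor past all the others.
Since $\tau_k\cdots\tau_2E_1$ is a shift of $\beta E_1$, we get
\[
\cW\subseteq\<E_2\>*\dots*\<E_k\>*\<\beta E_1\>.
\]
The objects on the right are the centres of the twists $\tau_2,\dots,\tau_k,\beta\tau_1\beta^{-1}$, whose product is again
\[
(\beta\tau_1\beta^{-1})\,\tau_k\cdots\tau_2=(\beta\tau_1\beta^{-1})(\beta\tau_1^{-1})=\beta.
\]
So the argument can be repeated, and after $k$ repetitions we have
\[
\cW\subseteq\<\beta E_1\>*\dots*\<\beta E_k\>=\beta\cW.
\]
Hence $\beta^{-n}\cW\subseteq\cW$ for all $n\geq0$.
Since $E\in\cW$, the claim follows from Lemma \ref{lem:Loewy}.
\end{proof}

\subsection{Tame graphs}

\begin{proposition}\label{prop:tame}
If $\Gamma$ is tame, there is an integer $c_\Gamma\geq1$ such that $\ell(X)\leq c_\Gamma\,h(X,X)$ for all $X\in\cK$.
In particular, $\ell(\beta P_s)\leq2c_\Gamma$ for all $\beta\in\cA(\Gamma)$ and $s\in I$.
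\end{proposition}

\begin{proof}
Let $\fm$ be the span of the central elements of $\Pi$ that are homogeneous of positive path length.
We claim that $J^{c_\Gamma}\subseteq\fm\Pi$ for some $c_\Gamma\geq1$.
It suffices to treat connected graphs.

If $\Gamma$ is Dynkin, then $\Pi$ is finite-dimensional and the claim is clear.
If $\Gamma$ is Euclidean and bipartite, then $\Pi$ is Morita equivalent to the skew group algebra of a finite subgroup of $\mathrm{SL}_2(\C)$ acting on the polynomial ring in two variables \cite{CBH}.
So the graded algebra $\Pi$ is a finite module over its centre, and $\Pi/\fm\Pi$ is finite-dimensional.
The remaining graphs are the cycles of odd length $m$.
For these, let $p$ and $q$ be the sums of the clockwise and of the anticlockwise arrows, so that the relations read $pq+qp=0$.
Then $p^{2m}$ and $q^{2m}$ are central, and every path of length $4m$ is a multiple of one of them.
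This proves the claim.

Let $X=(V,x,u)$ be minimal and non-zero, and let $R$ be the image of $\fm$ in $\End_\Pi(V)$.
Then $R$ is a nilpotent algebra that commutes with all of $\End_\Pi(V)$.
By the definition of $\omega$, it follows that $K(X,X)$ contains $R\oplus\C\id$.
Put $k:=\dim K(X,X)$.
As $\dim R<k$, we have $R^k=0$, and so
\[
J^{c_\Gamma k}V\subseteq\fm^kV=0.
\]
Finally, $k\leq h(X,X)$ by \eqref{eq:self} and Proposition \ref{prop:strings}.
The last assertion holds because $h(\beta P_s,\beta P_s)=h(P_s,P_s)=2$.
\end{proof}

\section{Main Theorem}\label{sec:main}

We are now ready to construct the invariant function $\nu$ and to deduce the results of the introduction.

\begin{theorem}\label{thm:main}
Let $\beta=\tau_k^{\pm1}\cdots\tau_1^{\pm1}$, where $\tau_i$ is a twist with centre $E_i$, and put $E:=\bigoplus_iE_i$.
Suppose that $\lambda:=\lambda(\beta)>1$, and that $\ell(\beta^{-n}E)\leq\ell$ for all $n\geq0$.
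Put $N:=\ell\,|I|$.
\begin{enumerate}
\item There is $\xi\in\R_{\geq0}^N$ such that the function $\nu(Y):=\Phi_Y(\xi)$ satisfies $\nu(E)>0$ and
\[
\nu(\beta Y)=\lambda\,\nu(Y)\qquad\text{for all }Y\in\cK.
\]
\item The number $\lambda$ is a weak bi-Perron unit of degree at most $N$.
\end{enumerate}
\end{theorem}

Throughout the proof, we write $X_n:=\beta^{-n}E$ and $b_n:=\lambda^{-n}|X_n|$.
We will average over segments of this orbit whose two ends carry little weight.

\begin{lemma}\label{lem:window}
For every $w\geq1$ there are arbitrarily large $n$ such that
\[
b_n+b_{n+w}+\lambda^{-n/2}\leq\frac3w\sum_{j=0}^{w-1}b_{n+j}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:growth}(2) and \eqref{eq:basic}, the series $B(z):=\sum_nb_nz^n$ converges for $0<z<1$.
By Lemma \ref{lem:growth}(3), $B(z)\ra\infty$ as $z\ra1$.
Suppose that the inequality fails for all $n\geq n_0$.
Multiply by $z^n$, sum over $n\geq n_0$, divide by $B(z)$, and let $z\ra1$.
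For each fixed $j$ we have $B(z)^{-1}\sum_{n\geq n_0}b_{n+j}z^n\ra1$, while $\sum_n\lambda^{-n/2}$ is finite.
We obtain $2\geq3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $w\geq1$ and $n$ as in Lemma \ref{lem:window}, put
\[
W_w:=\bigoplus_{j=0}^{w-1}X_{n+j},\qquad s_w:=\sum_{j=0}^{w-1}\lambda^{-j}|X_{n+j}|.
\]
Multiplying the inequality of the lemma by $\lambda^n$ gives
\begin{equation}\label{eq:ends}
|X_n|+\lambda^{-w}|X_{n+w}|\leq3s_w/w
\end{equation}
and $s_w\geq w\lambda^{n/2}/3$.
The key point is that $h(W_w,W_w)$ \emph{does not depend on $n$}, since $\beta$ is an autoequivalence.
We may therefore choose $n=n(w)$ so large that
\begin{equation}\label{eq:large}
s_w\geq w\big(1+h(W_w,W_w)\big).
\end{equation}
With this choice, define
\[
\xi_w:=\frac1{s_w}\sum_{j=0}^{w-1}\lambda^{-j}\,t(X_{n+j}),\qquad\nu_w(Y):=\frac1{s_w}\sum_{j=0}^{w-1}\lambda^{-j}\,h(Y,X_{n+j}).
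\]
The entries of $\xi_w$ are non-negative and sum to $1$.
Passing to a subsequence, we may assume that $\xi_w$ converges to some $\xi$.

We first show that $\nu_w(Y)\ra\Phi_Y(\xi)$ for every $Y$.
Let $L$ be one of the linear forms whose maximum is $\Phi_Y$.
By Theorem \ref{thm:PL}, all the numbers
\[
\eta_j(L):=h(Y,X_{n+j})-L(t(X_{n+j}))
\]
are non-negative.
Hence $L(\xi_w)\leq\nu_w(Y)$ for every $L$, that is, $\Phi_Y(\xi_w)\leq\nu_w(Y)$.
Now choose $L$ with $L(t(W_w))=\Phi_Y(t(W_w))$.
Since $\ell(W_w)\leq\ell$, Theorem \ref{thm:PL} applies to $W_w$ and gives
\[
\sum_j\lambda^{-j}\eta_j(L)\leq\sum_j\eta_j(L)=h(Y,W_w)-\Phi_Y(t(W_w))\leq h(W_w,W_w)+\kappa|Y|^2.
\]
Dividing by $s_w$ and using \eqref{eq:large}, we obtain
\[
\Phi_Y(\xi_w)\leq\nu_w(Y)\leq\Phi_Y(\xi_w)+\frac{1+\kappa|Y|^2}{w}.
\]
Since $\Phi_Y$ is continuous, $\nu_w(Y)\ra\Phi_Y(\xi)=\nu(Y)$.

Next, $h(\beta Y,X_m)=h(Y,X_{m+1})$, so
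\[
\nu_w(\beta Y)-\lambda\,\nu_w(Y)=\frac{\lambda}{s_w}\big(\lambda^{-w}h(Y,X_{n+w})-h(Y,X_n)\big).
\]
This tends to $0$ by \eqref{eq:basic} and \eqref{eq:ends}, and hence $\nu(\beta Y)=\lambda\nu(Y)$.
Similarly, Lemma \ref{lem:growth}(1) gives $|X_{m+1}|\leq|X_m|+C\,h(E,X_m)$.
Taking the same weighted average of these inequalities and using \eqref{eq:ends}, we find $\lambda\leq1+C\nu(E)$ in the limit.
As $\lambda>1$, we have $\nu(E)>0$.
This proves (1).

For (2), let $\xi^1,\dots,\xi^N$ be the entries of $\xi$.
By (1) and Theorem \ref{thm:PL}, for every $m\in\Z$ we can write
\begin{equation}\label{eq:height}
\lambda^m\nu(E)=\nu(\beta^mE)=\sum_{i=1}^Nn_{m,i}\,\xi^i,\qquad n_{m,i}\in\Z,\quad|n_{m,i}|\leq\kappa\,|E|\,\|\beta^m\|.
\end{equation}
Thus $\Z[\lambda,\lambda^{-1}]\,\nu(E)$ is contained in $\sum_i\Z\xi^i$.
So the ring $\Z[\lambda,\lambda^{-1}]$ is a finitely generated abelian group of rank at most $N$, and $\lambda$ is an algebraic unit of degree at most $N$.

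Finally, let $\mu$ be a Galois conjugate of $\lambda$.
The assignment $\lambda^m\nu(E)\mapsto\mu^m$ defines a $\Q$-linear map $\Q(\lambda)\,\nu(E)\ra\C$.
Extend it to a $\Q$-linear map $\theta\colon\sum_i\Q\xi^i\ra\C$.
Applying $\theta$ to \eqref{eq:height} gives
\[
|\mu|^m\leq\kappa\,|E|\,\|\beta^m\|\sum_i|\theta(\xi^i)|\qquad\text{for all }m\in\Z.
\]
Letting $m\ra\pm\infty$ and using Lemma \ref{lem:growth}(2), we conclude that $\lambda^{-1}\leq|\mu|\leq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:growth}(2), we may assume that $\beta$ itself is quasipositive.
There is nothing to prove if $\lambda(\beta)=1$.
Otherwise, Proposition \ref{prop:positive} shows that Theorem \ref{thm:main} applies with $\ell=\sum_i\ell(E_i)$.
For a positive word of length $L$, every centre is one of the $P_s$, so $\ell=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
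Write $\beta$ as a word in the $\sigma_s^{\pm1}$, so that $E$ is a direct sum of modules $P_s$.
By Proposition \ref{prop:tame} and Lemma \ref{lem:Loewy}, Theorem \ref{thm:main} applies with $\ell=2c_\Gamma$ whenever $\lambda(\beta)>1$.
So $\lambda(\beta)$ is a weak bi-Perron unit of degree at most $2c_\Gamma|I|$.
If $\lambda(\beta)\leq R$, then all its conjugates have modulus at most $R$, which leaves finitely many possibilities for its minimal polynomial.
\end{proof}

\subsection{Arbitrary Coxeter types}
Let $\Delta$ be a Coxeter graph with arbitrary labels.
By an \emph{unfolding} we mean a homomorphism $\Psi\colon\cA(\Delta)\ra\cA(\Gamma)$, with $\Gamma$ as in Section \ref{sec:zigzag}, that sends each standard generator to a product of commuting standard generators.
Every Coxeter graph has a natural unfolding, and this is how $\cA(\Delta)$ acts on its zigzag category; see \cite{HL}, and \cite{HN} for type $B$.
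The spherical and Euclidean types that are not simply-laced have the following classical unfoldings with $\Gamma$ tame (see \cite{Cri}):
\begin{gather*}
B_n\ra A_{2n-1},\quad F_4\ra E_6,\quad H_3\ra D_6,\quad H_4\ra E_8,\quad I_2(m)\ra A_{m-1},\\
\widetilde B_n\ra\widetilde D_{n+1},\quad\widetilde C_n\ra\widetilde A_{2n-1},\quad\widetilde F_4\ra\widetilde E_6,\quad\widetilde G_2\ra\widetilde D_4.
\end{gather*}
An unfolding preserves quasipositivity, so we obtain the following.

\begin{corollary}\label{cor:folding}
Let $\Psi\colon\cA(\Delta)\ra\cA(\Gamma)$ be an unfolding.
Then $\lambda(\Psi(\beta))$ is a weak bi-Perron unit for every quasipositive $\beta\in\cA(\Delta)$.
If $\Gamma$ is tame, this holds for every $\beta\in\cA(\Delta)$, and these numbers form a closed discrete subset of $\R$.
\end{corollary}

\begin{remark}\label{rem:cofinal}
Let $\gamma$ be the product of all the standard generators in some order.
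If $\beta$ is a word with at most $m$ negative letters, then $\gamma^m\beta$ is quasipositive.
Indeed, writing $\gamma=\gamma'\sigma_s\gamma''$ shows that $\gamma\sigma_s^{-1}=\gamma'(\sigma_s\gamma''\sigma_s^{-1})$ is quasipositive.
If $q$ is quasipositive, then so are $q\sigma_s$ and $\gamma q\sigma_s^{-1}=(\gamma q\gamma^{-1})(\gamma\sigma_s^{-1})$, and the claim follows by induction on the length of the word.
\end{remark}

Theorem \ref{thm:main} applies to any word whose orbit has bounded Loewy length.
We do not expect this to hold for all words with mixed signs when $\Gamma$ is not tame, and without it our coordinates form an infinite sequence.
The following therefore remains open.

\begin{question}
Is $\lambda(\beta)$ algebraic for every $\beta\in\cA(\Gamma)$ and every finite graph $\Gamma$ without loops?
\end{question}

\end{document}
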